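\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\fg{\mathfrak{g}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\lt}{lt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Obstructions to confluent diagrammatics outside type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, outside type $A$, the webs of a simple Lie algebra admit no finite, terminating, confluent set of reduction rules on surfaces. This holds for every finite choice of strands and vertices, provided that the rules increase neither the area of a web nor the lengths of curves crossing it. Rules that preserve both quantities are allowed, and may be directed in any way. For $F_4$, and for every other type of rank at least three whose modules are all self-dual, the obstruction is already present in the disc. We also disprove the spanning conjecture of Gandhi, Savage, and Zainoulline in type $F_4$.
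\end{abstract}

\maketitle

\section{Introduction}

The invariants of $\mathfrak{sl}_2$ in tensor powers of its natural module have a basis of crossingless matchings, and any planar diagram is expanded in this basis by repeatedly erasing circles. Kuperberg \cite{Kup96} found a calculus of the same kind for each simple Lie algebra of rank two. His diagrams, called \emph{webs}, are planar graphs, and a finite list of local rules removes their small faces. The process terminates, its outcome is independent of the order of the steps, and the webs to which no rule applies form a basis. Sikora and Westbury \cite{SW07} developed the general theory of such \emph{terminating} and \emph{confluent} rules, and used it to obtain bases of skein modules of surfaces.

Kuperberg asked how his theory extends to higher rank. Generators and relations are now known in types $A$, $B$, and $C$ \cite{CKM14,BER26,BERT21}, and a calculus for $F_4$ was introduced in \cite{GSZ21} and quantized in \cite{SaW22}. Reduction rules have proved more elusive, because of the appearance of \emph{moves}, that is, relations between two webs of the same size. Westbury met this difficulty for $\mathfrak{so}_7$ \cite{Wes08}, and Hagemeyer proposed a weaker notion of confluence to accommodate it \cite{Hag18}. For $\mathfrak{sl}_4$, a rotation-invariant basis was obtained in \cite{GPPSS} by giving the so-called benzene move a preferred direction. The search for analogues of Kuperberg's bases in general is recorded as an open problem in \cite{BER26}. One might hope that suitable new strands and vertices, together with a clever way of directing the moves, would restore confluence in every type.

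We prove that this hope fails outside type $A$. Choose any finite set of strands and vertices, and give each strand a positive \emph{length} and each vertex a positive \emph{area}. Call a rule \emph{non-expanding} if it increases neither the area of a web nor the distances across it (Definition~\ref{def:nonexp}). Kuperberg's rules for removing faces are non-expanding. So are the benzene move and the third Reidemeister move, in either direction. We make no assumption about the order that is used to prove termination. Our main results, which hold both classically and for quantum groups away from roots of unity, are the following.
\begin{itemize}
\item If $\fg$ is not of type $A$, then no finite set of non-expanding rules presents the webs of $\fg$ and is terminating and confluent on both the disc and the annulus (Theorem~\ref{thm:surface}).
\item In types $F_4$, $E_7$, $E_8$, $B_r$ and $C_r$ for $r\ge3$, and $D_r$ for even $r\ge 4$, there is no such set of rules even on the disc alone (Theorem~\ref{thm:disc}).
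\end{itemize}
Types $A_1$ and $A_2$ show that the first statement needs a restriction on the type, and $B_2$ and $G_2$ show that the second needs a restriction on the rank.

For $F_4$, Gandhi, Savage, and Zainoulline proposed a different description of the morphism spaces, in which only the individual components of a diagram are required to be planar. They conjectured that such diagrams, with no cycles of length less than six, span \cite[Conj.~5.9]{GSZ21}. We show that this is false for diagrams with six endpoints (Theorem~\ref{thm:pipe}).

All three results come from comparing the trace of a symmetry with the number of diagrams that it fixes, an idea familiar from cyclic sieving \cite{Wes09}. For the two main theorems, the symmetry is the half-turn that exchanges the ends of an annulus. Representation theory shows that it has a large trace, so many basis webs must be symmetric. On the other hand, the irreducible webs on a long annulus behave like the words accepted by a finite automaton. If the number of such words grows like $N^d$, then the number of palindromes among them grows at most like $N^{(d+1)/2}$; see Proposition~\ref{prop:palindrome}. These two estimates are compatible only in type $A$. To treat the disc, we show that confluence there forces confluence on the annulus modulo the webs that have a narrow neck (Lemma~\ref{lem:diamond}).

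Our theorems do not exclude bases of webs taken modulo moves, or bases described by conditions that are not local. We also do not know whether the non-expanding hypothesis can be dropped. The cases that remain open are listed in Remark~\ref{rem:open}.

\section{Webs and reduction rules}

We fix an algebraically closed field $\kk$ of characteristic zero, a simple Lie algebra $\fg$ of rank $r$, and $q\in\kk^\times$ that is either equal to $1$ or not a root of unity. Let $\cC$ be the semisimple ribbon category of finite-dimensional $U_q(\fg)$-modules of type~$1$, or of $\fg$-modules when $q=1$. We write $P$ and $Q$ for the weight and root lattices, $V_\nu$ for the simple module of highest weight $\nu$, and $\nu^*$ for the highest weight of $V_\nu^*$.

\begin{defin}
An \emph{alphabet} consists of the following data.
\begin{enumerate}
\item A finite set of \emph{labels}, with an involution $X\mapsto X^*$ and positive \emph{lengths} $|X|=|X^*|$. Each label $X$ names a simple module, $X^*$ names its dual, and at least one of these modules is nontrivial. Distinct labels may name the same module. A \emph{word} is a tensor product of labels, and its length is the sum of their lengths.
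\item A finite set of \emph{vertices}. Each is a morphism from $\one$ to a word, and has a positive \emph{area}.
\end{enumerate}
\end{defin}

Fix an alphabet. A \emph{web} in a compact oriented surface is an embedded graph built from these vertices and from labeled edges, up to isotopy fixing the boundary. Edges may end on the boundary, and may be \emph{loops}, by which we mean closed edges without vertices. As usual, one may reverse an edge while dualizing its label, and rotate a vertex that is invariant under the rotation up to a scalar. These operations multiply a web by a nonzero scalar, and we do not distinguish webs related by them. A crossing, if present, is a vertex of valence four.

The \emph{skein module} of a surface with given boundary labels is the span of webs modulo all relations that hold in $\cC$ inside a disc. The \emph{area} of a web is the sum of the areas of its vertices. The \emph{length} of a curve transverse to a web is the sum of the lengths of the edges it crosses, counted with multiplicity.

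\begin{defin}
A \emph{rule} is an identity $L=\sum_i a_iL_i$ in the skein module of a connected surface $D$, called its \emph{support}, where $L$ and the $L_i$ are webs and $L$ is nonempty. It applies to a web $W$ whenever $D$ is embedded, preserving orientation, so that $W\cap D=L$. The webs obtained by replacing $L$ with the $L_i$ are \emph{reducts} of $W$. A web is \emph{irreducible} if no rule applies to it.

A set of rules is \emph{convergent} on a surface with given boundary labels if there is no infinite sequence of successive reducts, and the irreducible webs form a basis of the skein module. It is \emph{convergent on the disc} if this holds for every boundary word $t$, and the irreducible webs give a basis of $\Hom_\cC(\one,t)$.
\end{defin}

Convergence amounts to termination and confluence, together with completeness of the relations; see \cite[Th.~2.3]{SW07}.

\begin{defin}\label{def:nonexp}
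A rule $L=\sum_i a_iL_i$ with support $D$ is \emph{non-expanding} if, for each $i$,
\begin{enumerate}
\item\label{ne:area} the area of $L_i$ is at most that of $L$;
\item\label{ne:length} every family $\gamma$ of disjoint simple arcs and closed curves, properly embedded in $D$, is isotopic relative to $\partial D$ to a family whose length with respect to $L_i$ is at most the length of $\gamma$ with respect to $L$.
\end{enumerate}
\end{defin}

Applying such a rule cannot increase the area of a web, or the minimal length in any isotopy class of simple arcs or closed curves.

\begin{rem}\label{rem:examples}
If $D$ is a disc, it suffices to check \ref{ne:length} on single arcs. Indeed, if the replacements of two disjoint arcs cross, then they cross twice, and exchanging the segments between two crossings preserves the total length. In particular, \ref{ne:length} is automatic if $L$ has no shortcuts, meaning that every arc is at least as long as one of the two boundary arcs with the same endpoints.

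When all labels have the same length, there are no shortcuts through a trivalent polygon with at most five sides, or through a tetravalent polygon with at most three. This covers the third Reidemeister move, and the square and pentagon relations of \cite{GSZ21} if a crossing has twice the area of a trivalent vertex. It also covers Kuperberg's rules for $A_2$, $B_2$, and $G_2$, written with single strands only and with his tetravalent vertex in type $B_2$. Thus, in rank two, there are finite sets of non-expanding rules that are convergent on the disc.
\end{rem}

\begin{theo}\label{thm:surface}
Suppose $\fg$ is not of type $A$. For any alphabet, no finite set of non-expanding rules is convergent both on the disc and on the annulus with no boundary labels.
\end{theo}

\begin{theo}\label{thm:disc}
Suppose $r\ge3$ and all simple $\fg$-modules are self-dual. For any alphabet, no finite set of non-expanding rules supported in discs is convergent on the disc.
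\end{theo}

The proofs occupy the next three sections. We use $c$ and $C$ for positive constants that may depend on the fixed data and may change from line to line.

\section{The skein algebra of the annulus}\label{sec:annulus}

In this section we compute the trace of the half-turn. We assume throughout that webs span all morphism spaces between words, as they do when some set of rules is convergent on the disc.

We view the annulus as $(\R/\Z)\times[0,1]$. For words $t$ and $t'$, let $\Sk(t,t')$ be its skein module, with $t$ at the bottom and $t'$ at the top, both read from $0\in\R/\Z$. Stacking annuli gives a composition. A \emph{seam} is a simple arc isotopic to $\{0\}\times[0,1]$ relative to its endpoints, and $\ell(W)$ denotes the minimal length of a seam for the web $W$.

Cutting along a seam that crosses a word $u$ gives a morphism $u\otimes t\to t'\otimes u$. This identifies $\Sk(t,t')$ with the quotient of $\bigoplus_u\Hom_\cC(u\otimes t,t'\otimes u)$ by the relations $f\circ(g\otimes1)=(1\otimes g)\circ f$, for $g\colon u\to v$ and $f\colon v\otimes t\to t'\otimes u$; see, for example, \cite{MS21}. Let $\Lambda$ be the monoid of highest weights of simple summands of words. It is the set of dominant weights in a lattice between $Q$ and $P$, and so it is finitely generated. By semisimplicity,
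\[
\Sk(t,t')=\bigoplus_{\nu\in\Lambda}H_\nu(t,t'),\qquad
H_\nu(t,t')=\Hom_\cC(V_\nu\otimes t,\,t'\otimes V_\nu).
\]
Let $Y_N$ be the set of $\nu$ such that $V_\nu$ occurs in a word of length at most $N$. The span of the webs with $\ell(W)\le N$ is then
\begin{equation}\label{eq:FN}
F_N=\bigoplus_{\nu\in Y_N}H_\nu .
\end{equation}
Let $r_0$ be the rank of the lattice of weights satisfying $\nu=\nu^*$. We have $Y_N+Y_M\subseteq Y_{N+M}$, and $Y_N$ lies in a ball of radius $CN$. Hence, for large $N$,
\begin{equation}\label{eq:count}
cN^r\le|Y_N|\le CN^r,\qquad |\{\nu\in Y_N:\nu=\nu^*\}|\ge cN^{r_0}.
\end{equation}

We will use vector-valued characters, as in \cite{EK94}. For $f\colon u\otimes t\to t'\otimes u$, choose a basis of $u$ consisting of vectors $b$ of weights $\eta_b$, with dual basis vectors $b^*$, and put
\[
E(f)=\sum_b(1\otimes b^*)\,f(b\otimes-)\;e^{\eta_b}
\ \in\ \bigoplus_\mu\Hom_\kk(t_\mu,t'_\mu)\otimes\kk[P].
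\]
This is well defined on $\Sk(t,t')$ and takes composition to multiplication. For $f\in H_\nu$, let $T(f)$ be the coefficient of $e^\nu$ in $E(f)$.

Given finitely many words, call $\nu$ \emph{deep} if all $\langle\nu,\alpha_i^\vee\rangle$ exceed a fixed constant, chosen so that $V_\nu\otimes s\cong\bigoplus_\mu V_{\nu+\mu}^{\oplus\dim s_\mu}$ for each of these words $s$. Only $O(N^{r-1})$ elements of $Y_N$ are not deep.

\begin{lem}\label{lem:T}
The map $T\colon H_\nu(t,t')\to\bigoplus_\mu\Hom_\kk(t_\mu,t'_\mu)$ is injective, and it is bijective if $\nu$ is deep for $t$ and $t'$. If $f$ factors through $V_{\nu+\mu}$, then $T(f)$ vanishes on $t_{\mu'}$ unless $\mu'\le\mu$ in the dominance order.
\end{lem}

\begin{proof}
Let $v\in V_\nu$ be a highest weight vector. The subspace $v\otimes t$ generates $V_\nu\otimes t$ and is stable under the raising operators. So, if $f\ne0$, then $f(v\otimes t)$ contains a nonzero vector killed by all raising operators. Any such vector in $t'\otimes V_\nu$ has a nonzero component in $t'\otimes v$, whence $T(f)\neq0$. For deep $\nu$, the source and target of $T$ have the same dimension. The last assertion holds because $v\otimes t_{\mu'}$ has weight $\nu+\mu'$.
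\end{proof}

Fix an injective additive map $\varphi\colon P\to\R$ that is positive on the simple roots, and order weights by their values under $\varphi$. If $\nu$ is the largest weight for which $f\in\Sk(t,t')$ has a nonzero component $f_\nu\in H_\nu$, then Lemma~\ref{lem:T} shows that the leading term of $E(f)$ is
\[
\lt(f):=T(f_\nu)\,e^\nu .
\]

\begin{lem}\label{lem:area}
Every element of $F_N\subseteq\Sk(t,t)$ is a linear combination of webs of area at most $C(N+1)$.
\end{lem}

\begin{proof}
For $\eta\in\Lambda$, let $b_\eta\in H_\eta(t,t)$ be the braiding. Then $T(b_\eta)$ acts on $t_\mu$ by $q^{(\eta,\mu)}$. Thus the elements $\lt(b_\eta)$ span an algebra isomorphic to the noetherian ring $\kk[\Lambda]$, over which $\End_\kk(t)\otimes\kk[\Lambda]$ is a finitely generated module. Since $\lt(b_\eta f)=\lt(b_\eta)\lt(f)$, the span of all leading terms is a submodule. It is therefore generated by finitely many elements $\lt(m_i)$.

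Choose finitely many nonzero generators $\eta_j$ of $\Lambda$. By repeatedly subtracting leading terms, we can write any element of $H_\nu$ as a linear combination of products $b_{\eta_{j_1}}\cdots b_{\eta_{j_p}}m_i$ with $\varphi(\eta_{j_1}+\dots+\eta_{j_p})\le\varphi(\nu)$. If $\nu\in Y_N$, then $p\le CN$. Each $b_{\eta_j}$ and $m_i$ is a fixed linear combination of webs, and area is additive under stacking.
\end{proof}

From now on we take
\[
t=(X\otimes X^*)^{\otimes n},\qquad n\ge0,
\]
where $X$ is a label naming a nontrivial module. The \emph{half-turn}
\[
\theta(x,y)=(-x,1-y)
\]
preserves the orientation of the annulus. Since $t^*=t$, it induces an involution of $\Sk(t,t)$. This involution sends a morphism to its dual, and so it maps $H_\nu$ to $H_{\nu^*}$ and preserves $F_N$. When $n=0$, it sends the identity of $V_\nu$ to the identity of $V_{\nu^*}$.

\begin{lem}\label{lem:sign}
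Suppose all simple modules are self-dual. Let $H_\nu^\kappa\subseteq H_\nu(t,t)$ be the span of the morphisms that factor through $V_\kappa$. Then $\theta$ preserves $H_\nu^\kappa$, with trace $\varepsilon\,[V_\nu\otimes t:V_\kappa]$, where the sign $\varepsilon$ depends only on $t$.
\end{lem}

\begin{proof}
Choose isomorphisms $\psi_\lambda\colon V_\lambda\to V_\lambda^*$. Under the pivotal structure, $\psi_\lambda^*=\varepsilon_\lambda\psi_\lambda$, where $\varepsilon_\lambda=(-1)^{\langle\lambda,2\rho^\vee\rangle}$ is the Frobenius--Schur indicator; see \cite[Ch.~VIII, \S7.5]{Bou} and, for the quantum case, \cite{ST09}. Similarly, the identification $\psi\colon t\to t^*$ satisfies $\psi^*=\varepsilon\psi$ for some sign $\varepsilon$. For $a\colon V_\nu\otimes t\to V_\kappa$ and $b\colon V_\kappa\to t\otimes V_\nu$, put
\[
a^\sharp=(\psi\otimes\psi_\nu)^{-1}a^*\psi_\kappa,\qquad
b^\sharp=\psi_\kappa^{-1}b^*(\psi_\nu\otimes\psi).
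\]
Then $\theta(ba)=a^\sharp b^\sharp$. Composition identifies $H_\nu^\kappa$ with the tensor product of the two morphism spaces, so the trace of $\theta$ is the trace of $a\mapsto a^{\sharp\sharp}=\varepsilon\varepsilon_\nu\varepsilon_\kappa a$. The weights of $t$ lie in $Q$. Hence $\varepsilon_\kappa=\varepsilon_\nu$ whenever $H_\nu^\kappa\ne0$.
\end{proof}

Fix a real number $K$. Call a web in the annulus \emph{narrow} if some essential simple closed curve has length at most $K$, and \emph{wide} otherwise. Let $J\subseteq\Sk(t,t)$ be the span of the narrow webs. It is stable under $\theta$.

\begin{prop}\label{prop:trace}
Suppose all simple modules are self-dual, and $n$ is sufficiently large in terms of $K$. Then, for arbitrarily large $N$, the trace of $\theta$ on $F_N/(F_N\cap J)$ has absolute value at least $cN^r$.
\end{prop}

\begin{proof}
Call a word \emph{short} if its length is at most $K$. Let $\Omega$ be the set of weights of $t$ that are not weights of any short word, and take $n$ so large that $\Omega\neq\varnothing$. We use ``deep'' with respect to $t$ and all short words.

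Filter $F_N$ by the order on $Y_N$. The induced filtration of $F_N/(F_N\cap J)$ is stable under $\theta$. Its subquotients are $H_\nu/J_\nu$, where $J_\nu$ consists of the $\nu$-components of the elements of $F_N\cap J$ having no larger component. A narrow web is a composite through a short word, so its image under $E$ vanishes on $t_\mu$ for all $\mu\in\Omega$. Therefore
\begin{equation}\label{eq:Jnu}
T(J_\nu)\subseteq\bigoplus_{\mu\notin\Omega}\End_\kk(t_\mu).
\end{equation}

Fix a deep weight $\eta\in Y_M$, for some $M>0$. We claim that \eqref{eq:Jnu} is an equality when $\nu=\eta+\nu'$ with $\nu'\in Y_{N-M}$ deep. Indeed, for a weight $\mu\notin\Omega$ of $t$, choose a short word $s$ with $s_\mu\ne0$. If $f\in H_{\nu'}(t,s)$ and $g\in H_\eta(s,t)$, then $gf$ lies in $F_N\cap J$, has no component larger than $\nu$, and satisfies $T((gf)_\nu)=T(g)T(f)$. By Lemma~\ref{lem:T}, the span of these products contains $\End_\kk(t_\mu)$.

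For such a weight $\nu$, we have $H_\nu=\bigoplus_\mu H_\nu^{\nu+\mu}$ and $\dim H_\nu^{\nu+\mu}=(\dim t_\mu)^2$. By Lemma~\ref{lem:T} and a comparison of dimensions, for every $a\in\R$,
\[
T\Big(\bigoplus_{\varphi(\mu)\le a}H_\nu^{\nu+\mu}\Big)=\bigoplus_{\varphi(\mu)\le a}\End_\kk(t_\mu).
\]
Hence $H_\nu/J_\nu$ has a $\theta$-stable filtration with subquotients $H_\nu^{\nu+\mu}$, $\mu\in\Omega$. By Lemma~\ref{lem:sign}, the trace of $\theta$ on it is $\varepsilon\sum_{\mu\in\Omega}\dim t_\mu$. This is nonzero and independent of $\nu$.

The number of remaining $\nu\in Y_N$ is at most $|Y_N|-|Y_{N-M}|+O(N^{r-1})$, and each contributes at most $(\dim t)^2$ in absolute value. Since $|Y_N|\le CN^r$, there are arbitrarily large $N$ with $|Y_N|-|Y_{N-M}|\le CN^{r-1}$. The result now follows from \eqref{eq:count}.
\end{proof}

\section{Symmetric webs}\label{sec:symmetric}

This section is purely combinatorial. We fix a finite set of rules, together with $t$ and $K$ as in Section~\ref{sec:annulus}. We allow $K<0$, in which case every web is wide. All webs lie in the annulus and have boundary word $t$ at both ends.

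Call a web \emph{admissible} if it is irreducible and wide. Its \emph{shape} is its class modulo homeomorphisms fixing the boundary pointwise, that is, modulo Dehn twists. Admissibility depends only on the shape and is preserved by $\theta$.

A \emph{node} of a web is a vertex or a loop, and a \emph{face} is a component of its complement. Two faces are \emph{adjacent} if some node meets the closure of each. The \emph{distance} of a face from a boundary circle is the least number of steps between adjacent faces needed to reach a face meeting that circle. The \emph{height} $h=h(W)$ is the least distance from the top of a face meeting the bottom. Note that $h(\theta W)=h(W)$.

\begin{prop}\label{prop:palindrome}
Suppose that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} every admissible web $W$ has at most $C(h(W)+1)$ nodes;
\item\label{H2} there are $O(N^d)$ admissible shapes of height at most $N$.
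\end{enumerate}
Then only $O(N^{(d+1)/2})$ admissible shapes of height at most $N$ are fixed by $\theta$.
\end{prop}

The proof adapts the pumping argument for finite automata. We begin by cutting a web into slices.

Define \emph{level curves} $\Gamma_0,\Gamma_1,\dots$ as follows. Let $\Gamma_0$ be the top circle. Given $\Gamma_k$, stop if some face meets both $\Gamma_k$ and the bottom. Otherwise, let $U$ be the union of $\Gamma_k$ and the closures of the faces meeting it. Take a thin regular neighborhood of $U$, and let $\Gamma_{k+1}$ be the component of its boundary that borders the complementary region containing the bottom. This is an essential simple closed curve lying below $\Gamma_k$. The \emph{slice} $Z_k$ is the part of the web between $\Gamma_{k-1}$ and $\Gamma_k$, and one last slice lies below the last level curve. Let $\Delta\ge1$ bound the valences of the vertices.

\begin{lem}\label{lem:levels}
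The level curves have the following properties.
\begin{enumerate}
\item\label{lv:dist} A face meeting $\Gamma_k$ has distance exactly $k$ from the top, and all faces of smaller distance lie above $\Gamma_k$. The last level curve is $\Gamma_h$.
\item\label{lv:node} For $1\le k\le h$, the slice $Z_k$ contains a node. Every edge crossing $\Gamma_k$ ends at a vertex of $Z_k$, and there are at most $\Delta$ crossing points per vertex.
\item\label{lv:arc} Every arc from the top to the bottom crosses the web at least $h$ times, and some such arc crosses it at most $\Delta h$ times.
\item\label{lv:paste} The curves $\Gamma_0,\dots,\Gamma_k$ depend only on the part of the web above $\Gamma_k$, and the later curves only on the part below it.
\end{enumerate}
\end{lem}

\begin{proof}
The lower frontier of $U$ is a closed curve in the web, so it contains a node. The curve $\Gamma_{k+1}$ follows this frontier, and crosses only edges leaving its vertices. This proves \ref{lv:node}. It also shows that each face meeting $\Gamma_{k+1}$ is adjacent to one meeting $\Gamma_k$.

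Conversely, if a face meets or lies above $\Gamma_k$, then its closure lies above $\Gamma_{k+1}$. So every adjacent face meets or lies above $\Gamma_{k+1}$. Now \ref{lv:dist} follows by induction.

An arc from top to bottom meets all $h+1$ level curves, and hence at least $h+1$ faces. Passing between adjacent faces requires at most $\Delta$ crossings. This gives \ref{lv:arc}. Part \ref{lv:paste} follows from the construction.
\end{proof}

A \emph{defect} of a web is the embedded support of a rule that applies to it, or an essential simple closed curve of length at most $K$. Thus a web is admissible if and only if it has no defect. A defect is connected and meets a bounded number of faces, and no face meets two level curves. Hence there is an integer $R\geq1$, independent of the web, such that
\begin{equation}\label{eq:defect}
\text{every defect is contained in at most $R$ consecutive slices.}
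\end{equation}
The same statements hold for level curves drawn from the bottom.

\begin{lem}\label{lem:bounded}
If \ref{H1} holds, then the slices of admissible webs have a uniformly bounded number of nodes.
\end{lem}

\begin{proof}
Let $C$ be the constant in \ref{H1}, and put $M=8C(2R+1)$. Call $k$ \emph{good} if the slices $Z_{k-R},\dots,Z_{k+R}$ have at most $M$ nodes in total. The \emph{type} of $k$ is the web $Z_{k-R+1}\cup\dots\cup Z_{k+R}$, with its ordered level curves, up to orientation-preserving homeomorphism. By Lemma~\ref{lem:levels}\ref{lv:node}, only finitely many types occur for good indices, say $p$. Fix an integer $m>4\max(R,p)$.

We induct on the number of nodes of an admissible web $W$. If $h\le2m$, then \ref{H1} gives the required bound. Otherwise, by averaging, some $m$ consecutive slices among $Z_1,\dots,Z_h$ contain at most $2Cm$ nodes. There are at least $m/2$ indices $k$ for which $Z_{k-R},\dots,Z_{k+R}$ are among these slices. At most $(2R+1)2Cm/M=m/4$ of them are not good. So two good indices $i<j$ in this range have the same type.

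Delete $Z_{i+1},\dots,Z_j$ and glue $\Gamma_i$ to $\Gamma_j$ using the homeomorphism between their types. By Lemma~\ref{lem:levels}\ref{lv:paste}, the slices of the resulting web $W'$ are the remaining slices of $W$. Any $R$ consecutive slices of $W'$ form a copy of $R$ consecutive slices of $W$. Hence $W'$ is admissible by \eqref{eq:defect}, and it has fewer nodes than $W$. Every slice of $W$ is either a slice of $W'$ or has at most $2Cm$ nodes.
\end{proof}

By Lemmas~\ref{lem:levels}\ref{lv:node} and~\ref{lem:bounded}, under \ref{H1} there is an integer $B\ge1$ such that every level curve of an admissible web crosses it at most $B$ times.

\begin{lem}\label{lem:center}
Assume \ref{H1}. Let $W$ be an admissible web of sufficiently large height, and let $\iota$ be a homeomorphism that preserves $W$ and exchanges the boundary circles. Put $j=\lfloor h/2\rfloor-1$. Then $\iota(\Gamma_j)$ lies below $\Gamma_j$, and the number of nodes between these curves is bounded independently of $W$.
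\end{lem}

\begin{proof}
Let $1\le k\le h$. A shortest chain of adjacent faces from top to bottom contains a face meeting $\Gamma_k$, and that face has distance $h-k$ from the bottom. Any two faces meeting $\Gamma_k$ are at most $B$ steps apart. So all of them have distance between $h-k$ and $h-k+B$ from the bottom.

The curve $\iota(\Gamma_j)$ is the $j$-th level curve drawn from the bottom. It lies in faces of distance $j$ from the bottom, and is joined to the bottom by a chain of faces of distance at most $j$. Since $h-j>j$, the curve $\Gamma_j$ avoids all these faces, and so it lies above $\iota(\Gamma_j)$. For $k=h-j+B+1$, the faces meeting $\Gamma_k$ have distance less than $j$ from the bottom. Hence $\Gamma_k$ lies below $\iota(\Gamma_j)$. As $k-j\le B+4$, the result follows from Lemma~\ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:palindrome}]
There are finitely many admissible shapes of bounded height, so we may consider only those to which Lemma~\ref{lem:center} applies. Let $s$ be the number of these that are fixed by $\theta$ and have height at most $N$.

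A web $W$ with such a shape is preserved by a homeomorphism $\iota$ that agrees with $\theta$ on the boundary. Lemma~\ref{lem:center} cuts $W$, from top to bottom, into
\[
O,\qquad Z,\qquad \iota(O),
\]
where $O$ consists of the first $j$ slices, and $Z$ has a bounded number of nodes. Let $Z^+$ be the union of $Z$, the last $R$ slices of $O$, and their images under $\iota$. Up to homeomorphism, there are boundedly many possibilities for $Z^+$ with the curves that divide it. Choose one that occurs for at least $cs$ shapes. Such a shape is determined by $O$ and two gluing maps, and there are at most $B^2$ choices for these up to twists. Hence at least $cs$ distinct webs $O$ occur, counted up to homeomorphisms fixing the top circle. Choose one $W$ for each.

For two of the chosen webs $W$ and $W'$, identify their central parts $Z^+$, and form the web $G$ with pieces
\[
O,\qquad Z,\qquad\iota'(O').
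\]
It is covered by $O\cup Z^+$, which is a part of $W$, and by $\iota'(O')$, which is a part of $W'$. These overlap in $R$ consecutive slices for the level curves of $G$ drawn from the bottom. By \eqref{eq:defect}, any defect of $G$ would lie in one of the two parts. Thus $G$ is admissible. It has at most $CN$ nodes, and so its height is at most $CN$.

The shape of $G$ and the integer $j\le N$ determine $O$. They then determine the number of nodes in $O'$. Since each slice of $O'$ contains a node, they determine its number of slices, and hence $O'$ itself. We have therefore produced at least $cs^2/N$ admissible shapes of height at most $CN$. By \ref{H2}, $s^2=O(N^{d+1})$.
\end{proof}

\section{The obstruction}

We now combine the estimates of the last two sections. Assume that we are given a finite set of non-expanding rules that is convergent on the disc.

The empty web is irreducible and spans $\Hom_\cC(\one,\one)$, so every other closed web in a disc is reducible. In particular, all loops of an irreducible web in the annulus are essential. By Lemma~\ref{lem:levels}\ref{lv:arc}, there are at most $\Delta h$ of them. To verify \ref{H1}, it therefore suffices to bound the area by $C(h+1)$.

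We will use the following observation twice. If an involution permutes a basis up to scalars, then the number of basis elements that it fixes up to a scalar is at least the absolute value of its trace.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Take $n=0$ and $K<0$, and suppose the rules are also convergent on the annulus. Dehn twists act trivially on webs with no boundary points, so shapes are the same as webs. By Lemma~\ref{lem:levels}\ref{lv:arc}, we have $ch\le\ell\le Ch$.

The rules do not increase $\ell$, so the irreducible webs with $\ell\le N$ form a basis of $F_N$. By \eqref{eq:FN} and \eqref{eq:count}, \ref{H2} holds with $d=r$. The rules also do not increase area. So, by Lemma~\ref{lem:area}, each of these basis webs is a linear combination of irreducible webs of area at most $C(N+1)$. By linear independence it is one of them, and \ref{H1} follows.

The trace of $\theta$ on $F_N$ is the number of self-dual weights in $Y_N$, which is at least $cN^{r_0}$. Thus Proposition~\ref{prop:palindrome} gives
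\begin{equation}\label{eq:ineq}
2r_0\le r+1.
\end{equation}
Outside type $A$, we have $r_0=r\ge2$, or $r_0=r-1$ with $r\ge5$ (type $D_r$, $r$ odd), or $(r_0,r)=(4,6)$ (type $E_6$). Each case contradicts \eqref{eq:ineq}.
\end{proof}

Now suppose that all the rules are supported in discs. Choose $K\ge0$ so that, in the support of each rule, any two points off the web $L$ can be joined by an arc of length at most $K/2$. The next lemma is a form of Newman's diamond lemma; compare \cite[\S2]{SW07}.

\begin{lem}\label{lem:diamond}
The rules terminate on the annulus, and the admissible webs form a basis of $\Sk(t,t)/J$.
\end{lem}

\begin{proof}
Fill the bottom of the annulus with a disc containing $n$ arcs that pair the letters of $t$. An infinite sequence of reducts in the annulus would give one in the disc. So the rules terminate, and the admissible webs span the quotient.

For independence, we define a linear combination $\pi(W)$ of admissible webs by induction along reducts. Put $\pi(W)=0$ if $W$ is narrow, and $\pi(W)=W$ if $W$ is admissible. Otherwise, apply a rule to $W$, and then apply $\pi$ to the result. We prove, by the same induction, that applying any rule to $W$ leaves $\pi$ unchanged. If $W$ is narrow, this holds because all its reducts are narrow.

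Suppose $W$ is wide, and consider two applications of rules, in discs $D_1$ and $D_2$ in general position. It suffices to show that the two results reduce to a common linear combination. This is clear if the discs are disjoint. If they meet, fix a lift of $D_1$ to the universal cover. Were it to meet two different lifts of $D_2$, we could form a noncontractible closed curve from one arc in each disc, of total length at most $K$. That curve would contain an essential simple closed curve, contrary to $W$ being wide. So $D_1\cup D_2$ lifts homeomorphically, and hence lies in a disc $D$. Reduce both results as far as possible inside $D$. Since the irreducible webs in $D$ are linearly independent, the outcomes agree.

By convergence on the disc, the rules generate all relations of the skein module. Thus $\pi$ descends to $\Sk(t,t)/J$. It fixes each admissible web, so these are linearly independent.
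\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
With $K$ as above, choose $n$ as in Proposition~\ref{prop:trace}. By Lemma~\ref{lem:diamond}, and since the rules do not increase $\ell$, the admissible webs with $\ell\le N$ form a basis of $F_N/(F_N\cap J)$. There are $O(N^r)$ of them. As in the proof of Theorem~\ref{thm:surface}, each has area at most $C(N+1)$. By Proposition~\ref{prop:trace}, at least $cN^r$ of them are fixed by $\theta$, for arbitrarily large $N$.

It remains to pass from webs to shapes. Let $\tau$ be the Dehn twist. A wide web $W$ contains a path from the top to the bottom, since otherwise some essential curve would miss it. The maximal winding number of an embedded path of this kind changes by one under $\tau$, so the webs $\tau^kW$ are distinct. We have $\ell(\tau^{\pm1}W)\le\ell(W)+|t|$. Moreover, by Lemma~\ref{lem:levels}\ref{lv:arc}, some $\tau^kW$ satisfies $\ell\le C(h+1)$. This gives \ref{H1}. It also shows that each admissible shape of height at most $N$ is represented by at least $N$ webs with $\ell\le CN$. Hence \ref{H2} holds with $d=r-1$.

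Conversely, suppose that $W$ and $\tau^kW$ both satisfy $\ell\le N$. Then $W$ admits two arcs with the same endpoints, each of length at most $N$, whose union winds $|k|$ times around the annulus. This union crosses a path in $W$ from top to bottom at least $|k|$ times, so $|k|\le CN$. Thus a shape has at most $CN$ representatives with $\ell\le N$.

It follows that at least $cN^{r-1}$ admissible shapes of height at most $CN$ are fixed by $\theta$, for arbitrarily large $N$. Proposition~\ref{prop:palindrome} now gives $r-1\le r/2$, contradicting $r\ge3$.
\end{proof}

\begin{rem}
In types $B_2$ and $G_2$, the confluence results on surfaces of \cite{SW07,BBH23} are to be understood modulo the move that switches two parallel loops. The resulting bases are stated in this form in \cite{Div26}. The half-turn exchanges the two sides of that move, so it cannot be made into a terminating rule. Theorem~\ref{thm:surface} shows that finitely many further strands, vertices, and non-expanding rules cannot eliminate the need for moves. In type $A_2$, the half-turn reverses the orientations of two opposite loops as well as their order, and the corresponding move can be directed.
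\end{rem}

\begin{rem}\label{rem:open}
In type $A_r$, we have $r_0=\lceil r/2\rceil$, so \eqref{eq:ineq} holds and our method gives no obstruction. For $E_6$, and for $D_r$ with $r\ge5$ odd, Theorem~\ref{thm:surface} applies, but we have not decided whether convergence on the disc alone is possible.
\end{rem}

\section{The spanning conjecture for $F_4$}

In this final section we take $\kk=\mathbb{C}$, $q=1$, and $\fg$ of type $F_4$. Let $V$ be the $26$-dimensional simple module. A trivalent graph with six numbered endpoints defines an element of $(V^{\otimes6})^\fg$, by placing the invariant symmetric cubic form at each vertex and contracting along the edges.

Such a graph is \emph{component-planar} if each of its components can be drawn in a disc without crossings, with its endpoints in their given cyclic order. This is the meaning fixed by the lists of $5$ and $15$ graphs in \cite[\S5]{GSZ21}. It is conjectured in \cite[Conj.~5.9]{GSZ21} that the component-planar graphs with all cycles of length at least six span the morphism spaces of the diagrammatic category defined there. Let $\mathcal{G}$ be the set of these graphs with six endpoints. We omit closed edges without vertices, since they are scalars.

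\begin{lem}\label{lem:seventy}
The set $\mathcal{G}$ has $70$ elements. Exactly three are fixed by the cyclic rotation of the endpoints.
\end{lem}

\begin{proof}
Let $S$ be a maximal $2$-connected subgraph, containing a cycle, of a graph in $\mathcal{G}$. Suppose $a$ vertices have degree two in $S$. Euler's formula, summed over all faces $F$ of $S$ in the sphere, gives
\[
\sum_F(6-|F|)=12-2a .
\]
Thus $a\ge6$, with equality only if every face is a hexagon. The third edge at each of these $a$ vertices is a bridge. Contracting all such subgraphs $S$ turns each component into a tree whose leaves are the endpoints. Hence a component containing a cycle has at least six endpoints. If it has exactly six, then it consists of one such $S$ with six legs. These are attached to the outer face, which is a hexagon, so $S$ is that hexagon.

All other components are planar trees. There are $1$, $1$, $2$, and $14$ of these with $2$, $3$, $4$, and $6$ endpoints, respectively. Summing over set partitions of types $(2,2,2)$, $(3,3)$, $(4,2)$, and $(6)$, we get
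\[
|\mathcal{G}|=15+10+15\cdot2+(14+1)=70.
\]
The partitions without singletons that are fixed by rotation are $\{14,25,36\}$, $\{135,246\}$, and the partition with one block. No triangulation of a hexagon has a rotational symmetry of order six, so none of the $14$ trees is fixed. The fixed graphs are therefore the three diameters, the two interlaced tripods, and the hexagon.
\end{proof}

\begin{theo}\label{thm:pipe}
The graphs in $\mathcal{G}$ do not span $(V^{\otimes6})^\fg$. Consequently, \cite[Conj.~5.9]{GSZ21} is false.
\end{theo}

\begin{proof}
The simple summands of $V^{\otimes3}$ have multiplicities $1,2,1,4,5,3,2,3,1$; see \cite[\S4]{GSZ21}. So $\dim(V^{\otimes6})^\fg=70$. If $\mathcal{G}$ spanned, then by Lemma~\ref{lem:seventy} it would be a basis, and the cyclic permutation of the tensor factors would have trace $3$.

On the other hand, this trace is the integral of $\chi_V(g^6)$ over the compact group of type $F_4$. By Weyl's formula, it equals
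\[
\sum_w\operatorname{sgn}(w)\,m\!\left(\frac{\rho-w\rho}{6}\right),
\]
where $w$ runs over the Weyl group and $m$ denotes weight multiplicity in $V$. The weights of $V$ are $0$, with multiplicity two, and the short roots, with multiplicity one. If $w\rho=\rho-6\beta$ for a short root $\beta$, then comparing norms gives $\langle\rho,\beta^\vee\rangle=6$, and so $w$ is the reflection in $\beta$. In the usual coordinates, $\rho=\frac12(11,5,3,1)$, and the short roots are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The only solution is $\beta=\frac12(1,1,-1,-1)$. Thus the trace is $2-1=1$, a contradiction.

The functor from the diagrammatic category to $\fg$-modules is full by \cite[Prop.~5.2]{GSZ21}. Hence $\mathcal{G}$ does not span in the diagrammatic category either.
\end{proof}

\end{document}
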